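\documentclass{amsart}

\def\h{\mathcal{H}}
\def\kk{\mathcal{K}}
\newcommand{\bh}{{\rm B}(\mathcal{H})}
\newcommand{\eb}[1]{{\rm E}_1(#1)}
\newcommand{\peb}[1]{\overline{{\rm E}_1(#1)}^{p.n.}}
\newcommand{\sumin}{\sum_{i=1}^n}
\newcommand{\sumjm}{\sum_{j=1}^m}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Elementary complete contractions]{A direct proof of Magajna's theorem on elementary complete contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Magajna characterized the pointwise limits of elementary complete contractions on an arbitrary C$^*$-algebra in terms of C$^*$-tensor norms. We prove his theorem using only classical facts about states and representations, without the Haagerup tensor product or the theory of operator bimodules.
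\end{abstract}

\maketitle

\section{Introduction and notation}

The simplest maps that can be built from the multiplication of a C$^*$-algebra $A$ are the {\em elementary operators}
\begin{equation}\label{el}
x\mapsto\sumjm c_j^*xd_j\qquad(c_j,d_j\in A).
\end{equation}
They leave every ideal invariant (ideals are closed and two-sided throughout), and every bounded linear map with this property is a pointwise limit of them \cite{M1}. Fewer limits remain if the approximating operators have to be completely contractive. Magajna \cite[Theorem 2.1]{M4} described these limits in two ways, by an inequality with coefficients in commutants and by contractivity for all C$^*$-tensor norms.

His proof, which is the only one known to us, rests on two substantial results. Necessity comes from the theorem of Chatterjee and Smith \cite{CS} that the completely bounded norm of an elementary operator on a von Neumann algebra equals its central Haagerup norm. (For other proofs and extensions of that theorem see \cite{M2}, \cite{AM}, \cite{So} and the recent account in \cite{G}.) Sufficiency comes from his theorem \cite{M3} on separation in operator bimodules by completely bounded bimodule maps.

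In Section 2 we give a proof which needs neither result, and which takes from operator space theory only the definition of a complete contraction. For necessity we do not look for good coefficients in (\ref{el}). We keep the given ones and move a single matrix coefficient to a multiple of an irreducible representation, where Kaplansky's density theorem estimates it. For sufficiency we record $\sum c_j^*c_j$ and $\sum d_j^*d_j$ as two extra coordinates next to the values of (\ref{el}). The resulting set is a convex cone, and the ordinary Hahn--Banach theorem supplies in one step all the functionals from which the required representation is built.

Several of the ideas have earlier sources. Timoney \cite{Ti} showed that the norm of an elementary operator is governed, in a monotone way, by the Gram matrices of the vectors $c_j\eta$ and $d_j\xi$; this lies behind our proof of necessity, although we do not need his formula. The passage through prime and primitive algebras is familiar in this subject (cf.\ \cite[Section 5.4]{AM}). Turning a separating functional into operators by the GNS construction is the method of Effros and Winkler \cite{EW}, of \cite{M3} itself and, for cones of completely positive maps, of Kirchberg and R{\o}rdam \cite[Section 4]{KiR}. A related weak* approximation theorem is due to Effros and Kishimoto \cite{EK}. Finally, our argument for the equivalence of the two descriptions is a shortened form of the one in \cite{M4}. We place its reduction to factors at the start, so that it also serves for necessity.

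As in \cite{M4}, $\eb{A}$ is the set of completely contractive maps of the form (\ref{el}) and $\peb{A}$ is its point norm closure. We write $\otimes$ for the algebraic tensor product and $\tilde A$ for the unitization of $A$. Representations may be degenerate, and $\sigma_k$ is the direct sum of $k$ copies of a representation $\sigma$. A {\em factor representation} is a nonzero representation $\pi:A\to\bh$ such that $\pi(A)''$ is a factor. In this case, for each nonzero ideal $I$ of $\pi(A)$ the projection onto $\overline{I\h}$ is central in $\pi(A)''$ and so equals $1$. Hence $\pi$ is non-degenerate and $\pi(A)$ is {\em prime}, that is, any two nonzero ideals have a nonzero product.

Besides the basic theorems already named, we use four textbook facts.

\smallskip
(a) If $R\subseteq\bh$ is a factor, the multiplication map $R'\otimes R\to\bh$ is injective \cite[5.5.4]{KR}.

(b) A non-degenerate $*$-representation of $B\otimes C$, where $B$ and $C$ are C$^*$-algebras, has the form $b\otimes c\mapsto\rho(b)\pi(c)$ for representations $\rho$ and $\pi$ with commuting ranges \cite[3.2.6]{BO}.

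(c) If $\sigma$ is a faithful non-degenerate representation of $A$, each state of $A$ is a weak* limit of convex combinations of vector states of $\sigma$, that is, of vector states of the representations $\sigma_k$; cf.\ \cite[3.4.1]{Di}. (Otherwise, by separation, its value at some self-adjoint $h$ would exceed the maximum of the spectrum of $\sigma(h)$.)

(d) A nonzero separable prime C$^*$-algebra has a faithful irreducible representation (Dixmier; see \cite[4.3.6]{Pe}). (Its spectrum is a second countable Baire space whose nonempty open sets are dense, so some point lies in all of them.)

\section{Elementary operators, commutants and C$^*$-tensor norms}

\begin{theorem}[Magajna \cite{M4}]\label{th}
Let $A$ be a C$^*$-algebra and $\phi:A\to A$ a complete contraction. Then each of the conditions below implies the other two.

(i) $\phi\in\peb{A}$.

(ii) Whenever $\pi:A\to\bh$ is a representation, $a_1,\ldots,a_n\in A$ and $a_1',\ldots,a_n'\in\pi(A)'$, we have
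\begin{equation}\label{main}
\Big\|\sumin a_i'\pi(\phi(a_i))\Big\|\leq\Big\|\sumin a_i'\pi(a_i)\Big\|.
\end{equation}

(iii) Every ideal $J$ of $A$ is invariant under $\phi$, and if $\phi_J$ is the induced map on $A/J$, then $1\otimes\phi_J$ is contractive on $B\otimes A/J$ for every C$^*$-algebra $B$ and every C$^*$-norm on $B\otimes A/J$.
\end{theorem}

\begin{proof}
We first observe that {\em it is enough to check (ii) for factor representations.} Let $v$ be the operator on the left side of (\ref{main}); we may suppose that $v\ne0$. Choose an irreducible representation $\theta$ of the C$^*$-algebra generated by $\pi(A)\cup\pi(A)'$ with $\|\theta(v)\|=\|v\|$. The center of $\theta(\pi(A))''$ commutes with both $\theta(\pi(A))$ and $\theta(\pi(A)')$, so it consists of scalars and $\theta\pi$ is a factor representation. Replacing $\pi$ by $\theta\pi$ and $a_i'$ by $\theta(a_i')$ preserves the left side of (\ref{main}) and does not increase the right side.

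\smallskip
$(i)\Rightarrow(ii)$. Since (\ref{main}) is preserved under pointwise limits, we may assume that $\phi$ is a complete contraction of the form (\ref{el}). By restricting to the C$^*$-subalgebra generated by the $a_i$, $c_j$ and $d_j$, we may assume that $A$ is separable, and then that $\pi$ is a factor representation. The map induced by $\phi$ on the quotient $\pi(A)$ is again an elementary complete contraction, so we may replace $A$ by $\pi(A)$. Now $A\subseteq\bh$ is separable, prime and non-degenerate, and by (d) it has a faithful irreducible representation $\sigma$ on a Hilbert space $\kk$. We will show that
\begin{equation}\label{ext}
\Big\|\sumjm c_j^*wd_j\Big\|\leq\|w\|\quad\mbox{for all }w\in\bh.
\end{equation}
For $w=\sum a_i'a_i$ this is (\ref{main}).

Let $L$ be the linear span of all the $c_j$ and $d_j$, let $\xi,\eta\in\h$ be unit vectors and let $\varepsilon>0$. As $\sigma$ is faithful and $L$ is finite dimensional, there are $r$ and $\zeta_1\in\kk^r$ with $\|\zeta_1\|^2\leq\varepsilon$ such that $x\mapsto\sigma_r(x)\zeta_1$ is injective on $L$. Thus, for some $\delta>0$,
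$$\|\sigma_r(x)\zeta_1\|^2\geq\delta\|x\|^2\qquad(x\in L).$$
The elements $x^*x$ ($x\in L$) span a finite dimensional space, so (c), applied to the state defined by $\xi$, gives $s$ and a unit vector $\zeta_2\in\kk^s$ with
$$\|\sigma_s(x)\zeta_2\|^2\geq\|x\xi\|^2-\delta\|x\|^2\qquad(x\in L).$$
Put $k=r+s$ and $\xi'=\zeta_1\oplus\zeta_2\in\kk^k$. Then $\|\xi'\|^2\leq1+\varepsilon$ and $\|x\xi\|\leq\|\sigma_k(x)\xi'\|$ for $x\in L$. Construct $\eta'$ from $\eta$ in the same way, adding zero coordinates so that one $k$ serves for both. The formulas
$$U\sigma_k(x)\xi'=x\xi,\qquad V\sigma_k(x)\eta'=x\eta\qquad(x\in L)$$
define contractions on subspaces of $\kk^k$, which we extend by zero on the orthogonal complements to contractions $U,V:\kk^k\to\h$. Then
\begin{equation}\label{tr}
\Big\langle\sumjm c_j^*wd_j\xi,\eta\Big\rangle=\langle\Phi(V^*wU)\xi',\eta'\rangle,
\quad\mbox{where }\Phi(z)=\sumjm\sigma_k(c_j)^*z\,\sigma_k(d_j).
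\end{equation}
On ${\rm M}_k(\sigma(A))\cong{\rm M}_k(A)$ the map $\Phi$ applies $\phi$ to each entry, so it is contractive there. This algebra is weakly dense in ${\rm B}(\kk^k)$ because $\sigma$ is irreducible, and $\Phi$ is weakly continuous. By Kaplansky's density theorem $\Phi$ is therefore contractive on ${\rm B}(\kk^k)$. Hence the inner products in (\ref{tr}) have modulus at most $(1+\varepsilon)\|w\|$, and (\ref{ext}) follows.

\smallskip
$(ii)\Rightarrow(iii)$. If $\pi$ has kernel $J$, the special case $\|\pi(\phi(a))\|\leq\|\pi(a)\|$ of (\ref{main}) gives $\phi(J)\subseteq J$. Given a C$^*$-norm on $B\otimes A/J$, represent the completion faithfully and non-degenerately. By (b) this representation has the form $b\otimes(a+J)\mapsto\rho(b)\pi(a)$, where $\pi$ is a representation of $A$ and $\rho(B)\subseteq\pi(A)'$. With $a_i'=\rho(b_i)$, (\ref{main}) says that $1\otimes\phi_J$ does not increase the norm of $\sum b_i\otimes(a_i+J)$.

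\smallskip
$(ii)\Rightarrow(i)$. Fix $a_1,\ldots,a_n\in A$. In the real Banach space $\tilde A_{\rm sa}\oplus\tilde A_{\rm sa}\oplus\tilde A^n$ let $\Gamma$ be the convex cone of all finite sums of elements
$$(c^*c,\ d^*d,\ c^*a_1d,\ldots,c^*a_nd)\qquad(c,d\in\tilde A).$$
We claim that $(1,1,\phi(a_1),\ldots,\phi(a_n))$ lies in the norm closure of $\Gamma$. By the Hahn--Banach theorem it suffices to show that if bounded functionals $p,q,f_1,\ldots,f_n$ on $\tilde A$, with $p$ and $q$ hermitian, satisfy
\begin{equation}\label{hyp}
2\re\sumin f_i(c^*a_id)\leq p(c^*c)+q(d^*d)\qquad(c,d\in\tilde A),
\end{equation}
then
\begin{equation}\label{goal}
2\re\sumin f_i(\phi(a_i))\leq p(1)+q(1).
\end{equation}

Taking $d=0$ or $c=0$ in (\ref{hyp}) shows that $p$ and $q$ are positive. Write the hermitian real and imaginary parts of each $f_i$ as differences of positive functionals, and let $\omega$ be the sum of these $4n$ functionals. By the Cauchy--Schwarz inequality, $|f_i(c^*d)|^2\leq\omega(c^*c)\omega(d^*d)$. For $\varepsilon>0$ let $\pi$, acting on $\h_1\oplus\h_2$, be the direct sum of the GNS representations of $p+\varepsilon\omega$ and $q+\varepsilon\omega$, with cyclic vectors $\eta\in\h_1$ and $\xi\in\h_2$. Then $|f_i(c^*d)|\leq\varepsilon^{-1}\|\pi(c)\eta\|\|\pi(d)\xi\|$, so there are bounded operators $a_i':\h_2\to\h_1$ with
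$$\langle a_i'\pi(d)\xi,\pi(c)\eta\rangle=f_i(c^*d)\qquad(c,d\in\tilde A).$$
Extend them by zero on $\h_1$. The identity $f_i(c^*(xd))=f_i((x^*c)^*d)$ says that $a_i'$ commutes with $\pi(x)$ for all $x\in\tilde A$. The operator $w=\sum a_i'\pi(a_i)$ vanishes on $\h_1$ and maps $\h_2$ into $\h_1$, and (\ref{hyp}) gives
$$2\re\langle w\pi(d)\xi,\pi(c)\eta\rangle\leq\|\pi(c)\eta\|^2+\|\pi(d)\xi\|^2.$$
Thus $\|w\|\leq1$. By (ii), $v=\sum a_i'\pi(\phi(a_i))$ is also a contraction, and so
$$2\re\sumin f_i(\phi(a_i))=2\re\langle v\xi,\eta\rangle\leq\|\eta\|^2+\|\xi\|^2=p(1)+q(1)+2\varepsilon\omega(1).$$
Letting $\varepsilon\to0$ proves (\ref{goal}), and with it the claim.

For each $\delta>0$ the claim provides finitely many $c_j,d_j\in\tilde A$ such that
$$\sum_jc_j^*c_j\leq1+\delta,\quad\sum_jd_j^*d_j\leq1+\delta,\quad\Big\|\sum_jc_j^*a_id_j-\phi(a_i)\Big\|<\delta\quad(1\leq i\leq n).$$
Choose a positive contraction $e\in A$ with $\|e\phi(a_i)e-\phi(a_i)\|<\delta$ for all $i$, and set
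$$\psi(x)=(1+\delta)^{-1}\sum_j(c_je)^*x(d_je).$$
Then $\psi(x)=c^*{\rm diag}(x,\ldots,x)d$ for two contractive columns $c,d$ over $A$, so $\psi\in\eb{A}$. Since $\|\psi(a_i)-\phi(a_i)\|\leq\delta(2+\|\phi(a_i)\|)$, this proves (i).

\smallskip
$(iii)\Rightarrow(ii)$. Let $\pi$ be a factor representation, $B=\pi(A)'$ and $J=\ker\pi$. By (a) the formula $\|\sum b_i\otimes(a_i+J)\|=\|\sum b_i\pi(a_i)\|$ defines a C$^*$-norm on $B\otimes A/J$. Contractivity of $1\otimes\phi_J$ for this norm is precisely (\ref{main}).
\end{proof}

The form of the maps $\psi$ constructed above also yields the following fact, which Magajna uses for lifting in \cite[Section 3]{M4}.

\begin{corollary}
Every $\phi\in\peb{A}$ is a pointwise limit of operators (\ref{el}) with $\|\sum c_j^*c_j\|\leq1$ and $\|\sum d_j^*d_j\|\leq1$.
\end{corollary}

\begin{proof}
Such a $\phi$ is a complete contraction satisfying (ii), and the proof of $(ii)\Rightarrow(i)$ produces approximants of this kind.
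\end{proof}

\end{document}
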